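\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\DeclareMathOperator{\tb}{tb}
\DeclareMathOperator{\lk}{lk}

\title{Finiteness of relatively positive pseudo-Anosov flows without contact homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a simpler proof of the theorem of Barthelm\'e, Tsang and Zung that a closed oriented $3$-manifold carries finitely many pseudo-Anosov flows that are strictly positive relative to a given link. This theorem implies the finiteness of veering triangulations. No holomorphic curves are used: one fact about Legendrian circles in $J^1(S^1)$ both recovers the closed orbits from a contact structure and excludes Giroux torsion.
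\end{abstract}

\maketitle

\section{Introduction}

For every $n$ there is a closed $3$-manifold with $n$ inequivalent Anosov flows \cite{BBY17}. The \emph{Finiteness Conjecture} predicts that no single manifold has infinitely many.

\begin{conj}
The pseudo-Anosov flows on a closed $3$-manifold fall into finitely many orbit equivalence classes.
\end{conj}

Barthelm\'e, Bowden and Mann \cite{BBM24} brought contact homology to bear on this problem and settled the case of Anosov Reeb flows. Their method was carried over to flows with positive Birkhoff sections on rational homology spheres \cite{Zun25,BSZ25}, and to pseudo-Anosov Reeb flows \cite{CP25}. Barthelm\'e, Tsang and Zung then allowed the section to have negative boundary along a fixed link. Their main theorem is the following; the terms are defined in Section~\ref{sec:birkhoff}.

\begin{thm}[{\cite[Theorem 1.3]{BTZ26}}]\label{thm:main}
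For any link $L$ in a closed oriented $3$-manifold $M$, the pseudo-Anosov flows on $M$ that are strictly positive relative to $L$ form finitely many orbit equivalence classes.
\end{thm}

\begin{cor}[{\cite[Theorem 1.2]{BTZ26}}]\label{cor:veering}
A compact orientable $3$-manifold bounded by tori has finitely many isotopy classes of veering triangulations.
\end{cor}

The purpose of this article is to prove Theorem~\ref{thm:main} by elementary means. We keep the outer frame of \cite{BBM24,BTZ26}. A flow yields a tight contact structure on the exterior $Q$ of $L$. Up to diffeomorphism there are finitely many of these without Giroux torsion \cite{CGH09}, and a flow is determined up to finite ambiguity by its \emph{spectrum}, the set of homotopy classes of its closed orbits \cite{BFM25}. The work lies in showing that the contact structure has no torsion and that it remembers the spectrum.

In \cite{BTZ26} the spectrum is recovered by cylindrical contact homology of sutured manifolds. Tightness comes from Hofer's theorem. Torsion is excluded by a contact homology theorem of Chaidez and Pan \cite{CP25}, together with an analysis of the JSJ decomposition. To apply these tools, the contact form has to be adapted to sutures and made nondegenerate, with control of Lefschetz indices throughout.

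We replace all of this by one observation. For $g\in\pi_1(Q)$ let $Q_g$ be the cover of $Q$ with group $\langle g\rangle$. Call a properly embedded annulus in $Q_g$ a \emph{wall} if it is swept out by essential Legendrian circles moving transversely to the contact planes.
\begin{itemize}
\item If $g$ acts freely on the orbit space, then the interior of $Q_g$ is a strip in $J^1(S^1)$. In such a strip \emph{any two walls meet}.
\item A closed orbit in the class $g$ gives two disjoint walls, one in each of two quadrants.
\item A Giroux torsion domain containing $g$ also gives two disjoint walls.
\end{itemize}
The first point rests on the Bennequin inequality, the classification of Legendrian cores, and generating functions. The second uses Stokes' theorem and standard facts about lozenges. Since no genericity is needed, the contact form can be written down by a formula.

\begin{rmk}[Relation to other work]
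Gabai and Li \cite{GL26} have proved the conjecture for hyperbolic $M$. Bowden and Colin \cite{BC26} have proved it for Anosov flows on hyperbolic $M$, and for pseudo-Anosov flows on hyperbolic $M$ whose singular orbits have atoroidal complement. Neither result contains Theorem~\ref{thm:main}, where $M$ may be toroidal. As far as we know, \cite{BTZ26} has so far been its only proof.

The idea of testing $g$ on the cyclic cover by classical contact topology is due to Bowden and Colin. They compare the asymptotic slopes of a positive and a negative contact structure tangent to the flow. Here there is only one contact structure, and the test is different. The intersection argument for walls adapts the minimax method for positive isotopies of \cite{CFP17,CN10}, and is close in spirit to Traynor's ordering of helix links \cite{Tra97}. The contact form is a variant of those in \cite{TW75,Zun25,BTZ26}, and Lemma~\ref{lem:homology} is the homological step of \cite{BTZ26}, whose short proof we repeat. That positivity constrains the signs of lozenges is known from \cite{ABM24,Mar25,BTZ26}.
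\end{rmk}

\section{Pseudo-Anosov flow}

\subsection{Preliminaries}

All manifolds are oriented. Pseudo-Anosov flows are taken in the topological sense and include Anosov flows. Our general reference is \cite{BM25}.

Let $\phi$ be such a flow on a closed manifold $M$. The lifted flow makes $\widetilde M$ a trivial $\R$-bundle over a plane $\cO$, the \textbf{orbit space} \cite{FM01}. The torsion-free group $\pi_1(M)$ acts on $\cO$, preserving the stable and unstable singular foliations.

An element $g\neq1$ fixes a point $x$ exactly when it represents a nonzero multiple of the corresponding closed orbit. We then call $x$ \textbf{periodic}. In that case $g$ expands one leaf through $x$ and contracts the other. Every leaf preserved by $g$ contains exactly one fixed point. If $\phi$ is transitive, periodic points are dense. We call $g$ \textbf{free} if it has no fixed point. By Brouwer's translation theorem, nonzero powers of free elements are free.

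The two leaves through a periodic point cut $\cO$ into at least four \textbf{quadrants}. A \textbf{lozenge} is a properly embedded copy of $[0,1]^2\setminus\{(0,1),(1,0)\}$ carrying the product foliations. Its \textbf{corners} are $(0,0)$ and $(1,1)$, and its interior contains no singular point.

\begin{thm}[{\cite{Fen99,Fen03}, \cite[Corollary 4.2.4]{BM25}}]\label{thm:structure}\
\begin{enumerate}
\item[(a)] Two distinct fixed points $x,x'$ of an element $g\ne1$ are joined by a chain of lozenges. In particular, the quadrant at $x$ containing $x'$ contains a lozenge with corner $x$.
\item[(b)] If two distinct leaves are non-separated in their leaf space, then some periodic point is a corner of two lozenges in adjacent quadrants.
\item[(c)] If $g$ is free, some stable leaf $\ell$ separates $g^{-1}\ell$ from $g\ell$.
\item[(d)] Every subgroup of $\pi_1(M)$ isomorphic to $\Z^2$ contains a free element.
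\end{enumerate}
\end{thm}

The \textbf{spectrum} $\cP(\phi)$ is the set of conjugacy classes of nontrivial elements that are not free.

\begin{thm}[{\cite[Theorem 1.3]{BFM25}}]\label{thm:BFM}
The transitive pseudo-Anosov flows on $M$ with a given spectrum form at most $2^{s+1}$ orbit equivalence classes, where $s$ is the number of Seifert pieces of $M$.
\end{thm}

One factor of $2$ is there because our orbit equivalences preserve the direction of the flow.

\subsection{Birkhoff sections}\label{sec:birkhoff}

A \textbf{Birkhoff section} is a compact immersed surface $S$ whose interior is embedded and transverse to the flow, whose boundary covers closed orbits, and which meets every sufficiently long orbit segment. The flow coorients $S$, and hence orients it. A component of $\partial S$ is \textbf{positive} if its boundary orientation is the flow direction, and \textbf{negative} otherwise. A closed cooriented surface is \textbf{almost transverse} if the flow crosses it positively away from the singular orbits.

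\begin{defn}[\cite{BTZ26}]
The flow $\phi$ is \textbf{strictly positive relative to $L$} if $L$ is a union of closed orbits, some Birkhoff section has all of its negative boundary on $L$, and every almost transverse surface crosses $L$ transversely somewhere.
\end{defn}

\subsection{Blow up}\label{sec:blowup}

Let $S$ be a Birkhoff section. Let $B$ be a nonempty finite union of closed orbits containing $\partial S$ and all singular orbits. By \cite{Fri83,Bru95}, $\phi$ is transitive, and on $M\setminus B$ it is orbit equivalent to the suspension of a pseudo-Anosov map of $S\setminus B$ whose singularities are all at punctures.

Let $\tau$ be the suspension coordinate, and let $(x_1,x_2)$ be flat coordinates in which the map has derivative $\pm\operatorname{diag}(e^{-\lambda},e^{\lambda})$. The closed form $\omega=dx_1\wedge dx_2$ is defined on $M\setminus B$, and its kernel is the flow direction. We arrange that $d\tau\wedge\omega>0$. Near an orbit of $B$, center the coordinates at the puncture and put
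\[
(e^{-\lambda\tau}x_1,\ e^{\lambda\tau}x_2)=\sqrt{2\rho}\,(\cos\theta,\sin\theta).
\]
Then $(\theta,\tau)$ ranges over a torus $\R^2/\Lambda$, for a lattice $\Lambda\subset\pi\Z\times\Z$, and
\begin{equation}\label{eq:omega}
\omega=d\bigl(\rho\,d\theta-\lambda\rho\sin2\theta\,d\tau\bigr).
\end{equation}
Adding the tori $\{\rho=0\}$ gives a compact manifold $N$, a copy of the exterior of $B$. The form $\omega$ and the flow extend smoothly to $N$, and $\omega$ pulls back to zero on $\partial N$.

Orient the meridian $\mu=(\mu_\theta,\mu_\tau)\in\Lambda$ of an orbit of $B$ as the boundary of a disc crossed positively by the flow. Then $\mu_\theta/\pi\geq2$ is the number of prongs, and $\mu_\tau$ is the intersection number of $\mu$ with $S$. Thus
\begin{equation}\label{eq:positive}
\mu_\tau\geq0\quad\text{unless the orbit carries negative boundary of } S.
\end{equation}

Conversely, choose for each boundary torus a primitive $\sigma\in\Lambda$ with $\sigma_\theta\geq2\pi$. The torus has a foliation by circles of class $\sigma$ transverse to the flow. Collapsing these circles gives a closed manifold with a transitive pseudo-Anosov flow, in which the torus has become an orbit with $\sigma_\theta/\pi$ prongs. This is Fried's surgery \cite{Fri83}.

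\section{Reeb flow}

\subsection{Contact structures}

See \cite{Gei08} for background. A \textbf{Giroux torsion domain} is a contact embedding of $(T^2\times[0,2\pi],\ker(\cos z\,dx+\sin z\,dy))$ into the interior of a contact manifold.

\begin{thm}[{\cite[Th\'eor\`eme 8]{CGH09}}]\label{thm:CGH}
On a compact $3$-manifold, the tight contact structures that have a given germ along the boundary and contain no Giroux torsion domain form finitely many contactomorphism classes.
\end{thm}

Give $J=J^1(S^1)=(\R/\Z)\times\R^2$ the coordinates $(q,p,z)$ and the contact form $dz-p\,dq$. A \textbf{strip} is a subset $\{a<p<b\}$ of $J$, where $-\infty\leq a<b\leq\infty$. A flow is \textbf{proper} if every compact set is disjoint from its images at all sufficiently large times.

\begin{lem}\label{lem:strip}
Let $(V,\alpha)$ be a connected contact $3$-manifold without boundary whose Reeb flow is complete and proper. If $\pi_1(V)=1$, then $V$ is tight. If $\pi_1(V)\cong\Z$, then $V$ is contactomorphic to a strip.
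\end{lem}

\begin{proof}
The flow makes $V$ a trivial $\R$-bundle over a surface $\Sigma$. So $\alpha=dz-\eta$, where $d\eta$ is an area form on $\Sigma$. Area forms on the plane and on the open annulus are classified by total area and finiteness of the area of each end \cite{GS79}.

In the first case $\Sigma$ is a plane. Hence $V$ embeds in the standard $\R^3$, which is tight \cite{Ben83}. In the second case $\Sigma$ is an annulus, and we identify $(\Sigma,d\eta)$ with $(S^1\times(a,b),dp\wedge dq)$. After translating $p$, the closed form $\eta-p\,dq$ is exact, and we absorb it into $dz$.
\end{proof}

\subsection{Walls}

\begin{defn}
Let $(V,\xi)$ be a contact manifold with $\pi_1(V)\cong\Z$. A \textbf{wall} is an annulus $\bigcup_{t\in\R}K_t\cong S^1\times\R$, closed in $V$ and embedded in its interior, which is transverse to $\xi$ and whose circles $K_t$ are Legendrian and generate $\pi_1(V)$.
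\end{defn}

For example, $\{p=0\}$ is a wall in $J$. The goal of this subsection is the following.

\begin{prop}\label{prop:walls}
Any two walls in a strip intersect.
\end{prop}

A \textbf{core} is a knot smoothly isotopic to the zero section. We compute $\tb$ and linking numbers using a smooth unknotted embedding $J\subset\R^3$ for which the zero section has $\tb=0$. We need three classical results.
\begin{enumerate}
\item[(J1)] A Legendrian link in $J$ that bounds an embedded annulus has $\tb\leq0$ \cite{Ben83,Eli92}.
\item[(J2)] A Legendrian core has $\tb+|\mathrm{rot}|\leq0$. If $\tb=0$, it is Legendrian isotopic to the zero section \cite[Theorem 3]{DG07}.
\item[(J3)] A compact path $K_t$ in the Legendrian isotopy class of the zero section has a smooth family of generating functions $F_t(q,e)$, quadratic at infinity in $e\in\R^n$ \cite{Che96}. That is, $K_t=\{(q,\partial_qF_t,F_t):\partial_eF_t=0\}$. At these points $\partial_tF_t=(dz-p\,dq)(\partial_tK_t)$.

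For any smooth family $G_t$ of functions quadratic at infinity, minimax selects a continuous family of critical values $c(t)$. It is strictly increasing if $\partial_tG_t>0$ at all critical points \cite{CFP17,CN10}.
\end{enumerate}

\begin{lem}\label{lem:core}
The circles of a wall $A$ in a strip $W$ are Legendrian isotopic in $J$ to the zero section.
\end{lem}

\begin{proof}
Let $Z$ be a Legendrian core of the open solid torus $W$. We first show that the circles $K_t$ are cores and that
\begin{equation}\label{eq:tb}
\tb(Z)\leq\tb(K_t).
\end{equation}
Choose $t$ so that the half-annulus $A_+=\bigcup_{s\geq t}K_s$ misses $Z$. Choose a large closed tubular neighborhood $D$ of $Z$ in $W$, with $K_t$ in its interior and with $\partial D$ transverse to $A$. Since $A_+$ eventually leaves $D$, some component $C$ of $A_+\cap\partial D$ is essential in $A$. The part of $A_+$ between $K_t$ and $C$ gives an isotopy from $Z\cup K_t$ to $Z\cup C$. The curve $C$ lies on $\partial D$ and generates $\pi_1(D)$, so it is parallel to $Z$. Hence $K_t$ is a core, and $Z\cup(-K_t)$ bounds an embedded annulus.

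The wall gives the contact framing of $K_t$. For large $s$ the circle $K_s$ lies outside $D$, in which $K_t$ and $Z$ are homologous. Therefore
\[
\tb(K_t)=\lk(K_t,K_s)=\lk(Z,K_s)=\lk(Z,K_t).
\]
By (J1), $\tb(Z)+\tb(K_t)-2\lk(Z,K_t)\leq0$, which is \eqref{eq:tb}.

Next, every strip has a Legendrian core with $\tb\geq-1$. Take a convex disc $E$ in $\{a<p<b,\ p\neq0\}\subset\R^2_{p,z}$ with $\iint_Ep^{-2}\,dp\,dz=1$. It exists because $z$ is unrestricted. The characteristic foliation of $S^1\times\partial E$ is nonsingular and is given by $dq=dz/p$. Its leaves close up after one turn around each factor, so they are cores with $\tb=\pm1$.

Now apply \eqref{eq:tb} in the double cover of $W$, which is again a strip. Lifting a core doubles $\tb$, so $2\tb(K_t)\geq-1$. Thus $\tb(K_t)\geq0$, and (J2) finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:walls}]
Let $K_t$ be the circles of one wall, and let $K'$ be a circle of the other. Reversing $t$ if necessary, assume that $(dz-p\,dq)(\partial_tK_t)>0$. Let $\Delta_t$ be the set of differences $z-z'$, where $(q,p,z)\in K_t$ and $(q,p,z')\in K'$. Choose $R$ with $\Delta_0\subset[-R,R]$. The points within vertical distance $R$ of $K'$ form a compact subset of the strip. Hence $\Delta_{\pm T}$ misses $[-R,R]$ for some $T>0$.

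By Lemma~\ref{lem:core} and (J3), there are generating functions $F_t$ for $K_t$, $|t|\leq T$, and $F'$ for $K'$. The set of critical values of $G_t(q,e,e')=F_t(q,e)-F'(q,e')$ is $\Delta_t$, and $\partial_tG_t>0$ at critical points. So there is a continuous increasing function $c(t)\in\Delta_t$. Since $|c(0)|\leq R$, we get $c(-T)<-R$ and $c(T)>R$. Thus $c(t)=0$ for some $t$, and then $K_t$ meets $K'$.
\end{proof}

\section{From pseudo-Anosov flow to Reeb flow}

Let $Q$ be the exterior of $L$ in $M$. Theorem~\ref{thm:main} will follow quickly from the next statement.

\begin{prop}\label{prop:key}
If $\phi$ is strictly positive relative to $L$, then $Q$ carries a contact structure $\xi$ with the following properties.
\begin{enumerate}
\item The characteristic foliation of $\partial Q$ is a fibration by meridians.
\item The structure $\xi$ is universally tight and contains no Giroux torsion domain.
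\item If $g\in\pi_1(Q)$ represents a closed orbit of $\phi$ outside $L$, then $Q_{g^m}$ contains two disjoint walls for some $m\geq1$.
\item If the image of $g$ in $\pi_1(M)$ is free, then there is no such $m$.
\end{enumerate}
\end{prop}

We build the contact form in Sections~\ref{sec:homology} and~\ref{sec:form}. In Section~\ref{sec:fill} we compare its Reeb flow with a pseudo-Anosov flow in which $L$ has been made singular. Section~\ref{sec:action} shows that this flow has Hausdorff leaf spaces. Sections~\ref{sec:free} and~\ref{sec:periodic} then treat free and periodic elements.

\subsection{Homology cone lemma}\label{sec:homology}

\begin{lem}\label{lem:homology}
Every finite set of closed orbits outside $L$ is contained in a finite set $\Gamma$ of such orbits with two properties. The orbits of $\Gamma\cup L$ span $H_1(M;\R)$, and $\sum_{\gamma\in\Gamma}m_\gamma[\gamma]$ lies in the span of the components of $L$ for some $m_\gamma>0$.
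\end{lem}

\begin{proof}
Let $E$ be the quotient of $H_1(M;\R)$ by the span of the components of $L$. The convex cone in $E$ generated by all closed orbits is generated by finitely many of them, as one sees from a Markov partition \cite{Fri82}. Suppose that it is not all of $E$. Then some nonzero integral cohomology class vanishes on $L$ and is nonnegative on closed orbits. By the Transverse Surface Theorem \cite[Theorem 1.3.2]{Mos92} (see also \cite{LMT24}), such a class is dual to an almost transverse surface. Its transverse crossings of $L$ are positive and have algebraic count zero, so there are none. This contradicts strict positivity.

So the cone is $E$. Let $\Gamma$ contain the given orbits and a set of generators. Writing $-\sum_\Gamma[\gamma]$ as a nonnegative combination of the generators gives the relation.
\end{proof}

\subsection{The contact form}\label{sec:form}

Fix a Birkhoff section $S$ whose negative boundary lies on $L$. Take a nonempty $\Gamma$ as in Lemma~\ref{lem:homology}, containing every singular orbit and every orbit of $\partial S$ that is not in $L$. Blow up $B=\Gamma\cup L$ as in Section~\ref{sec:blowup}.

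Since $B$ spans $H_1(M;\R)$, the map $H_1(M,B;\R)\to H_0(B;\R)$ is injective. By duality, so is $H^2(N;\R)\to H^2(\partial N;\R)$. Hence $\omega=d\beta$ on $N$. The relation in Lemma~\ref{lem:homology} gives a closed $1$-form on $N$ with period $m_\gamma$ on the meridian of each $\gamma\in\Gamma$. Adding a large multiple of it to $\beta$, we arrange that $\int_\mu\beta>0$ for the meridians $\mu\subset\partial N$ of $\Gamma$. Fix $\delta>0$ with $\delta\mu_\theta<\int_\mu\beta$ for all of these. After adding an exact form, $\beta$ differs from the primitive in \eqref{eq:omega} by a constant form $a\,d\theta+b\,d\tau$ near each boundary torus.

Choose a smooth function $F$ with $F(\rho)=\lambda\rho$ near $0$ and $F(\rho)=0$ for $\rho\leq-\delta$. Put $\alpha=\beta+k\,d\tau$ on $N$, and continue it past each boundary torus, into $\rho\leq0$, by
\begin{equation}\label{eq:alpha}
\alpha=(a+\rho)\,d\theta+\bigl(b+k-F(\rho)\sin2\theta\bigr)\,d\tau.
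\end{equation}
On $N$ we have $\alpha\wedge d\alpha=(\beta+k\,d\tau)\wedge\omega$. For $\rho\leq0$ we have
\[
\alpha\wedge d\alpha=\bigl(b+k+((a+\rho)F'-F)\sin2\theta\bigr)\,d\rho\wedge d\theta\wedge d\tau.
\]
So $\alpha$ is a contact form once $k$ is large, and we fix such a $k$. On $N$ its Reeb flow is a reparametrization of the suspension flow. For $\rho\leq0$ the Reeb field is a positive multiple of
\[
\partial_\tau+F'\sin2\theta\,\partial_\theta-2F\cos2\theta\,\partial_\rho.
\]
This field is tangent to $\partial N$, to the level tori in $\rho\leq-\delta$, and to the surfaces $\theta\in\frac\pi2\Z$. In particular,
\begin{equation}\label{eq:drift}
\text{along these orbits $\theta$ varies by at most $\pi/2$, while $\tau$ grows at a rate bounded below.}
\end{equation}
It remains to finish off the ends.

\emph{Solid tori.} At an orbit of $\Gamma$, the period of $\alpha$ on the meridian at level $\rho\leq-\delta$ is $\int_\mu\beta+k\mu_\tau+\rho\mu_\theta$. By \eqref{eq:positive} it vanishes at some $\rho_1<-\delta$. Stop at this level and collapse its linear meridians to points. Taking $\sqrt{\rho-\rho_1}$ as radial coordinate, we see that $\alpha$ is a smooth contact form on the resulting solid torus.

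\emph{Collars.} At an orbit of $L$, write $\alpha=f_1(\rho)\,d\theta+f_2(\rho)\,d\tau$ for $\rho\leq-\delta$. The contact condition says that the plane curve $(f_1,f_2)$ winds counterclockwise about the origin as $\rho$ decreases. The Reeb direction is $f_1'\partial_\tau-f_2'\partial_\theta$.

In \eqref{eq:alpha} the curve runs to the left along the line $f_2=b+k>0$. Follow this line to $(-R,b+k)$, then go straight to $(\mu_\tau,-\mu_\theta)$, and round the corner. The contact condition holds if $R\mu_\theta>(b+k)\mu_\tau$, so we take $R$ large. At the endpoint $\alpha$ vanishes on $\mu$. The tangent to the curve has turned by less than $\pi$. Hence the slopes of the linear Reeb flows on the level tori, which we call the \textbf{Reeb slopes}, fill a proper closed arc in the circle of slopes.

The union of $N$, the solid tori and the collars is a copy of $Q$. The contact structure $\xi=\ker\alpha$ satisfies (1), and each of these pieces is invariant under the Reeb flow.

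\subsection{Fillings}\label{sec:fill}

A connected finite cover of $(Q,\alpha)$ has the same description, with the same formulas and smaller lattices. Until the end of Section~\ref{sec:periodic} we allow $Q$ to be such a cover.

A \textbf{filling} is a choice, for each collar, of a primitive $\sigma\in\Lambda$ with $\sigma_\theta\geq3\pi$. Collapse $\partial N$ along these classes and along the meridians of the solid tori. This gives a closed manifold $Y$ with a transitive pseudo-Anosov flow $\psi$. From now on $\cO$ is the orbit space of $\psi$, and $\widetilde B\subset\cO$ is the closed discrete set of points coming from $\partial N$. The points coming from collars are singular.

The collapse extends to a map $\kappa\colon Q\to Y$ sending each solid torus and each collar onto its orbit. Write $g\mapsto\bar g$ for the induced surjection $\pi_1(Q)\to\pi_1(Y)$. On the lattice $\Lambda$ of a collar its kernel is $\Z\sigma$. As this holds for every filling, $\Lambda$ injects into $\pi_1(Q)$. Let $Q'\to Q$ be the cover with deck group $\pi_1(Y)$. Then $\kappa$ induces a continuous equivariant map $\Pi\colon Q'\to\cO$ that is constant on Reeb orbits.

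\begin{lem}\label{lem:proper}
Let $G<\pi_1(Y)$ act freely and properly discontinuously on an invariant open set $\Omega\subset\cO$. Then the Reeb flow is proper on the part of $\Pi^{-1}(\Omega)/G$ lying over $N$ and the solid tori.
\end{lem}

\begin{proof}
Properness can be checked on the members of a locally finite cover by closed invariant sets. The part over $N$ is mapped by $\kappa$ to $(\Omega\times\R)/G$, on which $\psi$ is proper. Since $N$ is compact, $\kappa$ sends long Reeb segments in $N$ to long segments of $\psi$. So the Reeb flow is proper on this part.

The components over solid tori are simply connected, because $G$ acts freely. On each of them the longitudinal coordinate $\tau-(\mu_\tau/\mu_\theta)\theta$ tends to infinity uniformly along orbits, by \eqref{eq:drift}.
\end{proof}

\subsection{Action and lozenges}\label{sec:action}

Let $g\in\pi_1(Y)$. A \textbf{$g$-disc} is a $g$-invariant open disc $\Omega\subset\cO$ without singular points such that, for each compact $C\subset\Omega$, the sets $g^nC$ leave every compact subset of $\cO$ as $n\to\pm\infty$.

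For a $g$-disc, $\Pi^{-1}(\Omega)$ is $\Omega\times\R$ with some vertical lines replaced by solid cylinders, so it is simply connected. By Lemma~\ref{lem:proper}, $\Pi^{-1}(\Omega)/g$ is an $\R$-bundle over an open annulus $\Sigma_\Omega$, and $d\alpha$ descends to an area form on $\Sigma_\Omega$. This annulus is $\Omega/g$ with the points of $\widetilde B$ replaced by discs.

Orient the essential embedded circles $c\subset\Sigma_\Omega$ in the direction of $g$. The \textbf{action} $\cA(c)$ is the integral of $\alpha$ over a closed lift of $c$. By Stokes' theorem it does not depend on the lift, and
\begin{equation}\label{eq:stokes}
\text{moving $c$ to its left decreases $\cA(c)$ by the area swept out.}
\end{equation}

\begin{lem}\label{lem:zero}
If $\cA(c)=0$, the preimage of $c$ is an annulus that is closed in $Q'/g$, transverse to $\xi$, and foliated by Legendrian circles.
\end{lem}

\begin{proof}
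The circle $c$ has a closed Legendrian lift, and the annulus consists of its Reeb translates. It is closed in $\Pi^{-1}(\Omega)/g$. Its lift to $Q'$ is mapped by $\Pi$ into $\bigcup_n g^nC$ for some compact $C\subset\Omega$. This union is closed in $\cO$, so the annulus is closed in $Q'/g$.
\end{proof}

Now let $x$ be periodic. Let $g$ be a positive multiple of its orbit that preserves each quadrant at $x$. The coordinates $(\rho,\theta,\tau)$ are available around this orbit, whether or not $x\in\widetilde B$. The closed curves on which $\rho$ and $\theta$ are constant, with $\rho>0$ small and $\sin2\theta\ne0$, project to $g$-invariant \textbf{hyperbolas} $x_1x_2=\text{const}$ in the quadrants at $x$. As $\rho\to0$, the integral of $\alpha$ over such a curve tends to the period of a closed Reeb orbit. So the hyperbolas close to $x$ have positive, bounded action.

Orient the hyperbolas by $g$. Those in adjacent quadrants are mirror images, so $x$ lies to their right in every second quadrant. Call these quadrants \textbf{descending}. There are at least two of them, no two are adjacent, and they do not depend on the choice of $g$.

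\begin{lem}\label{lem:lozenge}
Let $\Omega$ be the interior of a lozenge with corner $x$. Then $\Omega$ is a $g$-disc, it lies in a descending quadrant, and $\Sigma_\Omega$ contains a circle of action zero.
\end{lem}

\begin{proof}
The element $g$ preserves the lozenge and fixes its other corner $x'$. It expands one side at $x$ and contracts the other, so its iterates push compact subsets of $\Omega$ to the two missing vertices. Thus $\Omega$ is a $g$-disc.

Moving away from $x$ along the unstable side at $x$ corresponds to moving towards $x'$ along the opposite side. So $g$ is a negative multiple of the orbit of $x'$. Hence a hyperbola $c$ close to $x$ and a hyperbola $c'$ close to $x'$ satisfy $\cA(c)>0>\cA(c')$. By \eqref{eq:stokes}, $c'$ lies to the left of $c$, so $x$ lies to its right. Some circle between $c$ and $c'$ has action zero.
\end{proof}

By Lemma~\ref{lem:lozenge} and Theorem~\ref{thm:structure}(b), \emph{both leaf spaces of $\cO$ are Hausdorff}. We use this in the following form.

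\begin{lem}\label{lem:nested}
Let $H$ be a component of the complement of a leaf $\ell$, and let $f\in\pi_1(Y)$ satisfy $f\overline H\subset H$. If the closed set $E=\bigcap_{n\geq0}f^nH$ is nonempty, then its frontier lies in a single leaf, and $E$ contains a fixed point of $f$.
\end{lem}

\begin{proof}
Each neighborhood of a frontier point of $E$ meets $f^n\ell$ for all large $n$. Since the leaf space is Hausdorff, all frontier points lie on one leaf. That leaf is $f$-invariant, so it contains a fixed point. It lies in $E$ because $E$ is a closed union of leaves.
\end{proof}

\subsection{Free elements}\label{sec:free}

\begin{lem}\label{lem:free}
Let $g\in\pi_1(Q)$. Suppose either that $\bar g$ is free, or that $\bar g=1$ and no filling class $\sigma$ is a Reeb slope. Then the Reeb flow on $Q_g$ is proper.
\end{lem}

\begin{proof}
We first show that $\langle\bar g\rangle$ acts properly discontinuously on $\cO$. We may assume that $\bar g$ is free. Take $\ell$ from Theorem~\ref{thm:structure}(c), and let $H$ and $H'$ be the components of $\cO\setminus\ell$ containing $\bar g\ell$ and $\bar g^{-1}\ell$. Then
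\[
\bar g\overline H\subset H,\qquad \bar g^{-1}\overline{H'}\subset H',\qquad \cO\setminus H'\subset\bar g^{-1}H.
\]
By Lemma~\ref{lem:nested}, a compact set $C$ misses $\bar g^nH$ and $\bar g^{-n}H'$ for some $n$. So $C\subset\bar g^{-n-1}H\setminus\bar g^nH$, and $\bar g^mC\cap C=\emptyset$ for $m>2n$.

Since $Q_g$ covers $Q'/\langle\bar g\rangle$, Lemma~\ref{lem:proper} gives properness over $N$ and the solid tori. A component over a collar has as fundamental group a subgroup of $\Lambda$ conjugate into $\langle g\rangle$. Elements of $\Lambda$ have fixed points in $\cO$. So if $\bar g$ is free, this subgroup is trivial. If $\bar g=1$, it lies in $\Z\sigma$.

In either case there is a linear function of $(\theta,\tau)$ that is defined on the component and vanishes on no Reeb slope. It diverges uniformly along orbits, by linearity of the flow for $\rho\leq-\delta$ and by \eqref{eq:drift} elsewhere.
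\end{proof}

\subsection{Periodic elements}\label{sec:periodic}

\begin{lem}\label{lem:quadrant}
Let $x$ and $g$ be as in Section~\ref{sec:action}, and let $U$ be a descending quadrant at $x$. Then $U$ contains a $g$-disc $\Omega$ that includes the hyperbolas of $U$ close to $x$, and for which $\Sigma_\Omega$ contains a circle of action zero.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:lozenge} we may assume that $U$ contains no lozenge with corner $x$. The two adjacent quadrants are not descending, so they contain none either. By Theorem~\ref{thm:structure}(a), $g$ has no fixed point in these three quadrants. Let $u$ be the open unstable half-leaf bounding $U$.

\emph{Step 1: iterates of a compact set $C\subset U$ leave every compact subset of $\cO$.} Let $f=g^{\pm1}$ expand $u$. Take a nonsingular stable leaf crossing $u$. Let $H'$ be its side containing $x$, and let $H$ be its other side. Then $H$ lies in the union of $u$ and the two quadrants bordering $u$, so it contains no fixed point. By Lemma~\ref{lem:nested}, $\bigcap_{n\ge0} f^nH=\emptyset$.

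The set $E'=\bigcap_{n\ge0} f^{-n}H'$ contains $x$ and misses $u$. By the same lemma, its frontier lies in the stable leaf of $x$. So $E'$ misses the connected set $U\cup u$, and $C\subset f^{-m}H$ for some $m$. Thus $f^nC$ leaves every compact set as $n\to+\infty$. Exchanging the two foliations gives the same conclusion as $n\to-\infty$.

\emph{Step 2: the disc.} Let $\Omega$ be the set of $w\in U$ that are joined to a point $y(w)\in u$ by a stable segment without singular points. This set is open and $g$-invariant, and the fibers of $y\colon\Omega\to u$ are intervals issuing from $u$. So $\Omega$ is a disc, and by Step 1 it is a $g$-disc. It contains the hyperbolas close to $x$.

\emph{Step 3: $\Sigma_\Omega$ has infinite area.} The form $\omega$ defines a $\pi_1(Y)$-invariant area on $\cO\setminus\widetilde B$. Choose a periodic point $w\in\Omega\setminus\widetilde B$, and a small foliated rectangle $R$ about $w$ that misses $\widetilde B$. Let $h$ fix $w$, preserve its quadrants, and expand its stable leaf. Choose a smaller rectangle $D\subset R$, centered on that leaf on the side of $w$ away from $u$, whose $h$-iterates are pairwise disjoint.

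For large $n$ the rectangle $h^nR$ crosses $u$ in a short interval about $y(w)$. Therefore $h^nD\subset y^{-1}(I)\subset\Omega$, where $I$ is a fixed interval about $y(w)$ that is disjoint from its $g$-translates. These sets all have the same area, and they embed disjointly in $\Omega/g$.

Finally, let $c$ be a hyperbola close to $x$, so that $\cA(c)>0$. The side of $c$ in $\Sigma_\Omega$ facing $x$ is foliated by hyperbolas of bounded action, so it has finite area. The other side has infinite area, and it is the left side because $U$ is descending. By \eqref{eq:stokes} we can move $c$ to the left until its action vanishes.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Item (1) holds by construction. For (2) and (3), choose a filling of $Q$ in which no $\sigma$ is a Reeb slope. This is possible because the Reeb slopes miss an open arc.

(2) Lemma~\ref{lem:free} with $g=1$ and Lemma~\ref{lem:strip} show that $\xi$ is universally tight. Suppose that $D$ is a Giroux torsion domain. Each primitive class in $\pi_1(D)\cong\Z^2$ directs the characteristic foliation of at least two level tori. If these tori were compressible, a Legendrian leaf in the compressing slope would bound a disc with $\tb=0$, contrary to tightness. So $\pi_1(D)$ injects into $\pi_1(Q)$.

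There is a primitive $g\in\pi_1(D)$ with $\bar g$ free or trivial. Indeed, if $\pi_1(D)$ injects into $\pi_1(Y)$, this follows from Theorem~\ref{thm:structure}(d). Otherwise the kernel contains a primitive element, since $\pi_1(Y)$ is torsion-free. By Lemmas~\ref{lem:free} and~\ref{lem:strip}, the interior of $Q_g$ is a strip. But two level tori of slope $g$ lift to disjoint walls in $Q_g$, contradicting Proposition~\ref{prop:walls}.

(3) The orbit corresponds to a point $x\in\cO$ fixed by $\bar g$. Choose $m$ so that $\bar g^m$ preserves the quadrants at $x$. Apply Lemmas~\ref{lem:quadrant} and~\ref{lem:zero} in two different descending quadrants. This gives two disjoint annuli in $Q'/\bar g^m$. The circles of each are homotopic there to the lift of a hyperbola close to $x$. That lift lies in a tubular neighborhood of the orbit (its solid torus, slightly enlarged, if the orbit is in $\Gamma$), where it represents $g^m$. So both annuli lift to walls in the cover $Q_{g^m}$ of $Q'/\bar g^m$.

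(4) The meridians of $L$ are nontrivial in $\pi_1(Q)$, which is residually finite \cite{Hem87}. So there is a finite regular cover $\widehat Q\to Q$ to which none of them lifts. In each collar of $\widehat Q$, let $\sigma$ be the least positive multiple of the meridian that lifts. Then $\sigma_\theta\geq4\pi$, so these classes form a filling $Y$ of $\widehat Q$. The induced homomorphism $\pi_1(Y)\to\pi_1(M)$ sends closed orbits of $\psi$ to multiples of closed orbits of $\phi$.

Given $m\geq1$, choose a positive multiple $n$ of $m$ with $g^n\in\pi_1(\widehat Q)$. The image of $g^n$ in $\pi_1(M)$ is free, and hence so is its image in $\pi_1(Y)$. By Lemmas~\ref{lem:free} and~\ref{lem:strip}, the interior of $Q_{g^n}$ is a strip. Disjoint walls in $Q_{g^m}$ would lift to disjoint walls in this strip, contradicting Proposition~\ref{prop:walls}.
\end{proof}

\section{Proof of main theorems}

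\subsection{Finiteness of relatively strictly positive flows}

\begin{thm}\label{thm:bound}
Let $n$ be the number of contactomorphism classes of contact structures on $Q$ satisfying items (1) and (2) of Proposition~\ref{prop:key}. Then $n$ is finite. The pseudo-Anosov flows on $M$ that are strictly positive relative to $L$ form at most $2^{s+1}n$ orbit equivalence classes, where $s$ is the number of Seifert pieces of $M$.
\end{thm}

\begin{proof}
The characteristic foliation of a surface determines the germ of the contact structure along it. So the structures in question can be isotoped to agree near $\partial Q$, and $n$ is finite by Theorem~\ref{thm:CGH}.

Let $\phi,\phi'$ be two of the flows, with contact structures $\xi,\xi'$ given by Proposition~\ref{prop:key}. Suppose that $f\colon(Q,\xi)\to(Q,\xi')$ is a contactomorphism. By (1), $f$ preserves meridians, so it extends to a homeomorphism $f$ of $M$ preserving $L$. We claim that $f_*\cP(\phi)=\cP(\phi')$.

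Let $\gamma$ be a closed orbit of $\phi$. If $\gamma\subset L$, then $f(\gamma)$ is a closed orbit of $\phi'$, up to orientation. Otherwise let $g\in\pi_1(Q)$ represent $\gamma$. By (3), some $(Q_{g^m},\xi)$ contains two disjoint walls, and hence so does $(Q_{f_*g^m},\xi')$. By (4), the nontrivial class $f_*[\gamma]\in\pi_1(M)$ is not free for $\phi'$. Thus $f_*\cP(\phi)\subset\cP(\phi')$, and the claim follows by symmetry.

So the flows whose contact structures lie in one contactomorphism class can be conjugated to have a common spectrum. They are transitive, and Theorem~\ref{thm:BFM} gives the bound.
\end{proof}

This proves Theorem~\ref{thm:main}.

\subsection{Finiteness of veering triangulations}

The following deduction is that of \cite[Section 5.2]{BTZ26}, and is included for completeness.

\begin{proof}[Proof of Corollary~\ref{cor:veering}]
Suppose that $Q$ has infinitely many non-isotopic veering triangulations. Then $Q$ is hyperbolic \cite{HRST11}, so its mapping class group is finite. We may therefore assume that no two of the triangulations are related by a homeomorphism.

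Given two slopes on a torus, only finitely many essential multicurves meet both fewer than three times, and some third slope meets each of those at least three times. Passing to a subsequence, we thus find slopes on $\partial Q$ that meet the ladderpole curves of every triangulation at least three times. Let $M$ be the Dehn filling along these slopes, and let $L$ be the union of the cores. By the correspondence of Agol--Gu\'eritaud and Schleimer--Segerman (see \cite[Chapter 2]{Tsa23}), each triangulation gives a pseudo-Anosov flow on $M$ without perfect fits and with singular set $L$. The flow determines the triangulation, so these flows are pairwise inequivalent.

Each flow has a Birkhoff section with only one boundary orbit outside $L$ \cite[Theorem 6.3]{Tsa24}. After passing to a subsequence and choosing the orientation of $M$, that orbit is always positive. An almost transverse surface that does not cross $L$ has Euler characteristic zero, by the index formula for the stable foliation, and so consists of essential tori. But $M$ is atoroidal, since it carries a singular flow without perfect fits \cite{Fen12}. So the flows are strictly positive relative to $L$, contradicting Theorem~\ref{thm:main}.
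\end{proof}

\section{Discussion and further questions}

Each half of the hypothesis is used once. Positivity enters through \eqref{eq:positive}, which lets the solid tori close up. Strictness enters through Lemma~\ref{lem:homology}, which makes $\omega$ exact with the right periods. Walls depend only on the contact structure and not on a Reeb flow, so they may remain useful when exactness fails.

\begin{quest}
Suppose that $\phi$ has a Birkhoff section with only positive boundary, but also has an almost transverse surface. Do walls for the contact structure supported by the corresponding open book still detect $\cP(\phi)$?
\end{quest}

\end{document}
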